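\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eff}{\text{\it eff}}
\newcommand{\et}{\text{\it \'et}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\colim}{colim}

\title{Motives of Deligne-Mumford stacks through a single cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a smooth separated Deligne-Mumford stack of finite type over a field of characteristic $0$. Choudhury proved that the rational Voevodsky motive $M(F)$ is a direct summand of the motive of a smooth quasi-projective variety, and that it agrees with To\"en's Chow motive when $F$ is proper. We give short proofs of both statements. They use one generically finite cover of $F$ and standard facts about motives of schemes.
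\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Behrend and Manin \cite{bm} introduced Chow motives of smooth proper Deligne-Mumford stacks. To\"en \cite[Theorem 2.1]{t} showed that rationally these are motives of varieties, so that each such stack $F$ has an ordinary Chow motive $h(F)$. Choudhury \cite{ch} attached a motive $M(F)\in\DM^{\eff}(k,\Q)$ to every smooth separated Deligne-Mumford stack. In characteristic $0$ he proved that $M(F)$ is a direct summand of the motive of a smooth quasi-projective variety, projective if $F$ is proper \cite[Theorem 4.6]{ch}. In the proper case he identified $M(F)$ with $h(F)$ \cite[Theorem 6.4]{ch}.

His proof of the first result follows an idea of Rydh. Flattening and functorial principalization are used to blow up $F$ until its coarse moduli space is quasi-projective, and the Kresch-Vistoli theorem \cite{kv} then provides a finite flat cover by a smooth variety. To return to $F$, one has to establish projective bundle and blow-up formulas for stacks. The second result needs in addition a full embedding of effective Chow motives into presheaves on smooth projective varieties. This is proved in two appendices, with two auxiliary Grothendieck topologies and equivariant resolution.

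In this paper we prove both results without any of these steps. We take the cover used by To\"en, a proper generically finite surjection $f:X\to F$ from a smooth variety, and show that $M(f)$ has a section. Gysin morphisms for schemes are well known \cite{de}, but to descend them to $F$ one needs coherent naturality. We get this from the push-forward of relative zero-cycles, which commutes strictly with \'etale pull-back. We also avoid a projection formula: we compute the composite with $M(f)$ only where $f$ is finite \'etale, and Voevodsky's injectivity theorem shows that it is invertible everywhere.

A section can also be deduced from the six operations and Gysin transformations on stacks, as developed for instance by Khan \cite{kh}. That route rests on extending the whole formalism, including purity, to stacks. Here all motives are over the base field, and the motivic input consists of results on schemes from \cite{fv,mvw,voe}.

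In Section \ref{setting} we state these results and put duality in a form that is natural for \'etale maps.

In Section \ref{splitting} we prove the direct summand theorem, Theorem \ref{summand}.

In Section \ref{comparison} we construct a natural isomorphism between $M(F)$ and To\"en's motive; this is Theorem \ref{compare}. The argument is a variant of Manin's identity principle in which the only test object is $M(X)$.

\section{The general setting}\label{setting}

Throughout, $k$ is a field of characteristic $0$. Schemes and stacks are separated and of finite type over $k$, and \emph{stack} means Deligne-Mumford stack. Varieties need not be connected. All coefficients are rational.

\subsection{Review of motives of schemes}

Let $\DM$ be the $\infty$-category obtained from complexes of presheaves with transfers on $Sm/k$ by inverting the motivic weak equivalences. It is closed symmetric monoidal, and its homotopy category is $\DM^{\eff}(k,\Q)$. Functors to $\DM$, natural transformations and colimits are meant in the $\infty$-categorical sense. Thus a strictly natural map of presheaves gives a natural transformation, and an objectwise invertible natural transformation has a natural inverse. The symbol $\Hom$, and equalities between individual morphisms, refer to the homotopy category.

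For $N\in\DM$ and $S\in Sm/k$ put $R_N(S)=\RHom(M(S),N)$. The cohomology presheaves $H^qR_N$ are homotopy invariant presheaves with transfers. We use two local properties.

\begin{enumerate}
\item[(L1)] \emph{Descent.} $R_N$ satisfies Zariski Mayer-Vietoris \cite[Lecture 14]{mvw}. Hence $R_N(S)$ computes the Zariski hypercohomology of $S$ with coefficients in the sheafification of $R_N$ \cite{bg}.
\item[(L2)] \emph{Injectivity.} Let $P$ be a homotopy invariant presheaf with transfers and $S\in Sm/k$. An element of $P(S)$ which vanishes on a dense open subset vanishes Zariski locally on $S$ \cite[Theorem 11.3]{mvw}.
\end{enumerate}

For a scheme $Y$ let $z(Y,r)=z_{equi}(Y,r)\otimes\Q$. This is the presheaf with transfers whose sections over $S$ are the cycles on $S\times Y$ equidimensional of relative dimension $r$ over $S$. Write $z(Y)=z(Y,0)$; for proper $Y$ this is $\Q_{tr}(Y)$. Pull-back of cycles along \'etale maps and push-forward along proper maps are morphisms of presheaves with transfers, and they commute in cartesian squares (\cite[\S3.6]{sv}, \cite[\S4.1]{voe}). If $g$ is finite \'etale of degree $m$, then $g_*g^*=m$ on cycles.

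For a presheaf $P$ write $P^U=P(-\times U)$, and let $C_*P$ be the Suslin complex. The map $P\to C_*P$ is invertible in $\DM$. For a fixed $d\geq0$ we identify $z(\Aff^d)$ with $\Q(d)[2d]$ as in \cite[Lecture 16]{mvw}, and put
\[
D=\underline{\Hom}(-,\Q(d)[2d]):\DM^{op}\to\DM .
\]
The following statements make up the duality theory of Friedlander and Voevodsky. In them $U$ is smooth and quasi-projective, and $Y$ is any scheme.

\begin{enumerate}
\item[(D1)] If $U$ has pure dimension $n$, the inclusion $z(Y,r)^U\to z(U\times Y,r+n)$ is invertible in $\DM$ \cite[Theorem 7.4]{fv}.
\item[(D2)] The map $C_*z(Y,r)(U)\to\RHom(M(U),z(Y,r))$ is a quasi-iso\-mor\-phism (\cite[Theorem 8.1]{fv}, \cite[\S4.2]{voe}).
\item[(D3)] If $U$ has pure dimension $d$, the biduality map $M(U)\to DDM(U)$ is invertible \cite[Theorems 4.3.1 and 4.3.7]{voe}.
\end{enumerate}

Let $\mathcal E_d$ be the category of smooth quasi-projective schemes of pure dimension $d$, with \'etale maps as morphisms. The isomorphisms below are the usual ones (cf.\ \cite[\S4]{voe}). We recall their construction in order to check naturality.

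\begin{proposition}\label{duality}
There are isomorphisms
\[
z(U)\cong DM(U)\qquad\text{and}\qquad\delta_U:M(U)\xrightarrow{\ \sim\ }Dz(U),
\]
natural in $U\in\mathcal E_d$.
\end{proposition}

\begin{proof}
Consider the chain
\begin{equation}\label{chain}
z(U)\to z(U)^{\Aff^d}\to z(U\times\Aff^d,d)\leftarrow z(\Aff^d)^U\to DM(U).
\end{equation}
The first map sends $\gamma$ to $\gamma\times\Aff^d$, and the next two are inclusions of groups of cycles. These three commute strictly with \'etale pull-back in $U$. The last is the natural map from the underived to the derived internal Hom.

The first map is an $\Aff^1$-homotopy equivalence, by scalar multiplication on $\Aff^d$. The next two are invertible by (D1). The last factors through $C_*(z(\Aff^d)^U)$. By (D2) for $S\times U$, the map $C_*(z(\Aff^d)^U)\to DM(U)$ is a quasi-isomorphism on every smooth quasi-projective $S$, hence a local equivalence. This gives the first isomorphism. Applying $D$ and using (D3) gives the second.
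\end{proof}

\subsection{The motive of a stack}

Let $F$ be a smooth stack. Its motive is defined in \cite[\S2]{ch} by applying to the nerve of $F$ the derived functor of $\Q_{tr}$ on simplicial presheaves. This functor inverts \'etale local equivalences.

Let $U_\bullet$ be the \v Cech nerve of an \'etale atlas $U_0\to F$. The groupoid $U_1\rightrightarrows U_0$ maps to $F$ fully faithfully and locally essentially surjectively. So $U_\bullet$ is locally equivalent to the nerve of $F$, and
\begin{equation}\label{cech}
M(F)\cong\colim_{[n]\in\Delta^{op}}M(U_n).
\end{equation}
Since the tensor product commutes with colimits, $M(F\times T)\cong M(F)\otimes M(T)$ for $T\in Sm/k$.

The diagonal of $F$ is finite. Hence if $U_0$ is affine, as we may always arrange, all the $U_n$ are affine.

\section{Splitting the motive of a Deligne-Mumford stack}\label{splitting}

In this section we show that $M(F)$ splits off the motive of a generically finite cover.

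\subsection{A criterion for invertibility}

\begin{lemma}\label{generic}
Let $U$ be a smooth scheme, $U^\circ\subset U$ a dense open subset and $m$ a nonzero integer. Let $\varphi$ be an endomorphism of the functor $V\mapsto M(V)$ on open subsets of $U$. If $\varphi_V=m\cdot\id$ for all $V\subset U^\circ$, then $\varphi_U$ is invertible.
\end{lemma}

\begin{proof}
For $N\in\DM$, the transformation $\varphi$ induces an endomorphism $\varphi^*$ of the restriction of $R_N$ to $U_{Zar}$. Let $V\subset U$ be open and $a\in H^qR_N(V)$. The class $\varphi^*a-ma$ vanishes on $V\cap U^\circ$, so it vanishes locally on $V$ by (L2). Thus $\varphi^*$ acts as $m$ on all cohomology sheaves, and is a local quasi-isomorphism. By (L1) it is a quasi-isomorphism on $R_N(U)$. As $N$ is arbitrary, $\varphi_U$ is invertible by Yoneda's lemma.
\end{proof}

\subsection{The cover and its transfer}

The next lemma is the classical Chow lemma for stacks combined with resolution; compare the proof of \cite[Theorem 2.1]{t}.

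\begin{lemma}\label{cover}
Let $F$ be a connected smooth stack of dimension $d$. There is a proper surjection $f:X\to F$ from a connected smooth quasi-projective variety of dimension $d$, which is finite \'etale of some degree $m\geq1$ over a dense open substack $F^\circ$. If $F$ is proper, then $X$ is projective.
\end{lemma}

\begin{proof}
Every noetherian Deligne-Mumford stack admits a finite surjection from a scheme \cite[Th\'eor\`eme 16.6]{lm}. Choose one for $F$, and let $Z$ be a reduced irreducible component of its source which dominates $F$. Chow's lemma and Hironaka's theorem give a proper birational map $X\to Z$ with $X$ smooth and quasi-projective. The composite $f:X\to F$ is proper and surjective, and $\dim X=d$. By generic smoothness, the locus where $f$ is not \'etale has dimension less than $d$. Let $F^\circ$ be the complement of its image. Over $F^\circ$ the representable map $f$ is proper and \'etale, hence finite, and its degree is constant because $F$ is irreducible. If $F$ is proper, then $X$ is proper and therefore projective.
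\end{proof}

\begin{theorem}\label{summand}
For $f:X\to F$ as in Lemma \ref{cover}, the morphism $M(f)$ has a section. Consequently, the motive of any smooth stack is a direct summand of the motive of a smooth quasi-projective variety, which can be taken projective if the stack is proper.
\end{theorem}

\begin{proof}
Let $\mathcal C$ be the category of quasi-projective schemes $U$ equipped with an \'etale map to $F$. For $U\in\mathcal C$ put $X_U=X\times_FU$, and let $f_U:X_U\to U$ be the projection. The scheme $X_U$ is \'etale over $X$ and finite over $X\times U$. So $U\mapsto U$ and $U\mapsto X_U$ are functors $\mathcal C\to\mathcal E_d$.

The maps $f_U$ are proper, and each morphism of $\mathcal C$ gives a cartesian square between them. Hence $f_{U*}:z(X_U)\to z(U)$ is strictly natural in $U$. Proposition \ref{duality} now gives natural transformations on $\mathcal C$:
\begin{align*}
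t_U&=\delta_{X_U}^{-1}\circ D(f_{U*})\circ\delta_U:M(U)\to M(X_U),\\
\varphi_U&=M(f_U)\circ t_U:M(U)\to M(U).
\end{align*}

Suppose that $V\in\mathcal C$ maps into $F^\circ$. Then $f_V$ is finite \'etale of degree $m$. In particular it is a morphism of $\mathcal E_d$, so $\delta_V\circ M(f_V)=D(f_V^*)\circ\delta_{X_V}$. Therefore
\[
\varphi_V=\delta_V^{-1}\circ D(f_{V*}f_V^*)\circ\delta_V=m\cdot\id .
\]
By Lemma \ref{generic}, with $U^\circ=U\times_FF^\circ$, the morphism $\varphi_U$ is invertible for every $U\in\mathcal C$.

Let $U_\bullet$ be the \v Cech nerve of an affine atlas of $F$. It is a simplicial object of $\mathcal C$, and $X_{U_\bullet}$ is the \v Cech nerve of an atlas of $X$. Taking colimits and using \eqref{cech}, we obtain
\[
M(F)\xrightarrow{\ t\ }M(X)\xrightarrow{M(f)}M(F).
\]
The composite is the colimit $\varphi$ of the isomorphisms $\varphi_{U_n}$. So it is invertible, and $t\circ\varphi^{-1}$ is a section of $M(f)$. The last assertion follows by treating each connected component separately.
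\end{proof}

\section{Comparison with To\"en's Chow motive}\label{comparison}

\subsection{Review of Chow motives}

Let $\mathcal M_k^{\eff}$ be the category of covariant effective Chow motives. There is a fully faithful functor $\iota:\mathcal M_k^{\eff}\to\DM^{\eff}(k,\Q)$ with $\iota h(S)=M(S)$ for $S$ smooth and projective. It sends the class of a finite correspondence to the morphism defined by that correspondence (\cite[Proposition 2.1.4]{voe}, \cite[Proposition 20.1]{mvw}).

As in \cite[Definition 6.1]{ch}, the Chow groups of a smooth stack $G$ are $A^n(G)=H^{2n}(G_{\et},\Q(n))$. (To\"en writes this theory in terms of $K$-theory sheaves; for the agreement see \cite[Theorems 3.1 and 5.3.10]{jo}.) For smooth schemes $S$ one has $\RHom(M(S),\Q(n))\cong R\Gamma(S_{\et},\Q(n))$, naturally in $S$ \cite[Lecture 14]{mvw}. Taking the limit over a \v Cech nerve and using \eqref{cech} gives
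\begin{equation}\label{chow}
\Hom(M(G),\Q(n)[2n])\cong A^n(G),
\end{equation}
compatibly with pull-back.

For a smooth proper stack $G$, let $h(G)\in\mathcal M_k^{\eff}$ be its motive, constructed from $A^*$-correspondences in \cite[\S8]{bm} and \cite[\S2]{t}. Put $H(G)=\iota h(G)$. The functors $H$ and $M$ agree on smooth projective varieties. We need two features of the construction.

\begin{enumerate}
\item[(C1)] If $X$ is smooth and projective of pure dimension $d$, then by definition $\Hom(h(G),h(X))=A^d(G\times X)$. For $g:G'\to G$, composition with $h(g)$ is the pull-back $(g\times\id)^*$.
\item[(C2)] If $F$ is proper and $f:X\to F$ is as in Lemma \ref{cover}, then $h(f)$ has the section $\frac1m\,{}^t\Gamma_f$. Indeed $\Gamma_f\circ{}^t\Gamma_f=\Delta_{F*}f_*[X]=m\,\Delta_{F*}[F]$, as in the proof of \cite[Theorem 2.1]{t}.
\end{enumerate}

\subsection{The comparison}

\begin{lemma}\label{maps}
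Let $X$ be smooth and projective of pure dimension $d$. There are bijections
\[
\beta_G:\Hom(M(G),M(X))\xrightarrow{\ \sim\ }\Hom(H(G),M(X)),
\]
natural in the smooth proper stack $G$, such that $\beta_S$ is the identity for every smooth projective variety $S$.
\end{lemma}

\begin{proof}
Proposition \ref{duality} gives $M(X)=z(X)\cong DM(X)$. Using \eqref{chow}, (C1) and the full faithfulness of $\iota$, define $\beta_G$ as the composite
\begin{align*}
\Hom(M(G),M(X))&\cong\Hom(M(G\times X),\Q(d)[2d])\\
&\cong A^d(G\times X)\cong\Hom(H(G),M(X)).
\end{align*}
Each step is natural in $G$.

Now let $G=S$ be a smooth projective variety. By (D2), any morphism $M(S)\to M(X)$ comes from a finite correspondence $\gamma$. Again by (D2), the chain \eqref{chain} takes it to the class of a cycle $\gamma'\in z(\Aff^d)(S\times X)$ which is $\Aff^1$-homotopic, hence rationally equivalent, to $\gamma\times\Aff^d$. The identification of $A^d(S\times X)$ with the usual Chow group sends $\gamma'$ to its class in $CH^d(S\times X\times\Aff^d)\cong CH^d(S\times X)$ \cite[Lecture 19]{mvw}. This class is $[\gamma]$, so $\beta_S(\gamma)=\iota[\gamma]=\gamma$.
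\end{proof}

\begin{theorem}\label{compare}
Let $F$ be a smooth proper stack. There is a unique isomorphism
\[
\theta_F:M(F)\xrightarrow{\ \sim\ }\iota h(F)
\]
such that $\theta_F\circ M(g)=\iota h(g)$ for every morphism $g:S\to F$ from a smooth projective variety. It is natural in $F$.
\end{theorem}

\begin{proof}
Both $M$ and $H$ take finite disjoint unions to direct sums, so we may assume $F$ connected. Choose $f:X\to F$ as in Lemma \ref{cover}. By Theorem \ref{summand} and (C2), there are sections $s$ of $M(f)$ and $r$ of $H(f)$. Put
\[
\theta=H(f)\circ\beta_F^{-1}(r):M(F)\to H(F),\qquad
\theta'=M(f)\circ\beta_F(s):H(F)\to M(F).
\]
For $g:S\to F$ as in the statement, Lemma \ref{maps} gives
\[
\beta_F^{-1}(r)\circ M(g)=r\circ H(g),\qquad\beta_F(s)\circ H(g)=s\circ M(g).
\]
Hence $\theta\circ M(g)=H(g)$ and $\theta'\circ H(g)=M(g)$.

Taking $g=f$, we get $\theta'\theta\circ M(f)=M(f)$ and $\theta\theta'\circ H(f)=H(f)$. Since $M(f)$ and $H(f)$ are split epimorphisms, $\theta$ and $\theta'$ are mutually inverse. For the same reason $\theta_F=\theta$ is determined by $\theta\circ M(f)=H(f)$.

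Finally, for a morphism $u:F\to F'$ of smooth proper stacks,
\[
\theta_{F'}\circ M(u)\circ M(f)=H(uf)=H(u)\circ\theta_F\circ M(f).
\]
Cancelling $M(f)$ proves naturality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bm} K.~Behrend and Yu.~Manin, \emph{Stacks of stable maps and Gromov-Witten invariants}, Duke Math. J. \textbf{85} (1996), 1--60.

\bibitem{bg} K.~S.~Brown and S.~M.~Gersten, \emph{Algebraic $K$-theory as generalized sheaf cohomology}, in: Algebraic $K$-theory I, Lecture Notes in Math. 341, Springer, 1973, 266--292.

\bibitem{ch} U.~Choudhury, \emph{Motives of Deligne-Mumford stacks}, Adv. Math. \textbf{231} (2012), 3094--3117; arXiv:1109.5288.

\bibitem{de} F.~D\'eglise, \emph{Around the Gysin triangle II}, Doc. Math. \textbf{13} (2008), 613--675.

\bibitem{fv} E.~M.~Friedlander and V.~Voevodsky, \emph{Bivariant cycle cohomology}, in: Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. 143, Princeton Univ. Press, 2000, 138--187.

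\bibitem{jo} R.~Joshua, \emph{Higher intersection theory on algebraic stacks II}, $K$-Theory \textbf{27} (2002), 197--244.

\bibitem{kh} A.~A.~Khan, \emph{Intersection theory on derived stacks}, arXiv:1909.01332.

\bibitem{kv} A.~Kresch and A.~Vistoli, \emph{On coverings of Deligne-Mumford stacks and surjectivity of the Brauer map}, Bull. London Math. Soc. \textbf{36} (2004), 188--192.

\bibitem{lm} G.~Laumon and L.~Moret-Bailly, \emph{Champs alg\'ebriques}, Ergeb. Math. Grenzgeb. (3) 39, Springer, 2000.

\bibitem{mvw} C.~Mazza, V.~Voevodsky and C.~Weibel, \emph{Lecture notes on motivic cohomology}, Clay Math. Monogr. 2, Amer. Math. Soc., 2006.

\bibitem{sv} A.~Suslin and V.~Voevodsky, \emph{Relative cycles and Chow sheaves}, in: Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. 143, Princeton Univ. Press, 2000, 10--86.

\bibitem{t} B.~To\"en, \emph{On motives for Deligne-Mumford stacks}, Internat. Math. Res. Notices (2000), no.~17, 909--928; arXiv:math/0006160.

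\bibitem{voe} V.~Voevodsky, \emph{Triangulated categories of motives over a field}, in: Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. 143, Princeton Univ. Press, 2000, 188--238.

\end{thebibliography}

\end{document}
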